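\documentclass[aps,prd,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\def\g{\mathfrak g}\def\cF{{\cal F}}\def\cD{{\cal D}}\def\C{\mathbb C}
\def\al{\alpha}\def\be{\beta}\def\ga{\gamma}\def\de{\delta}
\def\la{\lambda}\def\ka{\kappa}\def\ep{\epsilon}\def\tr{{\rm tr}}
\def\head#1{\par\medskip\noindent{\bf #1}}
\begin{document}
\title{Quantum Matrix theory from matrices on a point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantum mechanics of Banks, Fischler, Shenker and Susskind is derived, at every finite $N$, from the covariant supersymmetry algebra of Yang-Mills theory reduced to a point. This algebra contains no time, no action and no Planck constant. Its operator solutions are classified under the assumption that the nine spatial matrices are block diagonal, with a smooth closed family of generic blocks, of finite multiplicity, taken from a simple Lie algebra. The blocks cannot lie along a world-line: they must fill the configuration space. The canonical commutation relations, the fermion Fock space and the Hamiltonian then follow. The only continuous parameters are a positive coupling and a centre-of-mass energy, and all their values occur.
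\end{abstract}
\maketitle

According to the conjecture of Banks, Fischler, Shenker and Susskind (BFSS) \cite{bfss}, light-cone M theory is a supersymmetric quantum mechanics of large matrices. Periwal \cite{per} rewrote its action as that of a matrix model on a point, with nine block diagonal matrices, one block for each instant, and two further matrices fixed by hand. He proposed that the underlying covariant theory is the Nishino-Sezgin model \cite{ns} reduced to a point, and that supersymmetry should make its operator equations a complete definition of the theory. He left open whether this model does give back the BFSS model.

The ten-dimensional form of the point model is now known as the IKKT model \cite{ikkt}, and its classical relation to BFSS is well understood. Connes, Douglas and Schwarz \cite{cds} obtained the BFSS action from it by imposing a compactification constraint. Movshev and Schwarz \cite{ms} showed that its equations define the semidirect product of a time translation with a matrix phase space. In both cases quantization is a separate step. On the quantum side, Halpern and Schwartz \cite{hs} found reduced operator equations for BFSS at $N=\infty$, with a projector as a source in the Gauss law. Adler and Millard \cite{adler} argued that canonical commutators arise in matrix models as statistical averages. Liao \cite{liao} has classified the bosonic operator solutions of the IKKT equations that span finite-dimensional Lie algebras.

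This note proves a precise form of Periwal's proposal for the {\it quantum} theory at finite $N$. Theorem 1 says that the quantized BFSS model solves the covariant point equations exactly, with no source. It follows quickly from the known supersymmetry algebra of non-singlet states. The main result, Theorem 2, is the converse: if the spatial matrices are block diagonal, in a sense specified below, there are no other solutions. No form is assumed for the time matrix, the fermions or the supercharges, and no canonical commutation relation is postulated.

Whether equations of motion can determine commutation relations is an old question of Wigner \cite{wig}. One reason to expect that they do here is the rigidity of sixteen supercharges. Paban, Sethi and Stern \cite{pss} showed that these force a flat metric on the moduli space of two D0-branes, and Kazama and Muramatsu \cite{km} studied their consequences for the off-shell effective action. Those arguments start from a Lagrangian with given fields. Here the fields and their quantization have to be derived, for the full non-abelian theory.

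Consider first the equations. Let $\ga^i$, $i=1,\dots,9$, be real symmetric $16\times16$ Dirac matrices. In signature $(-+\dots+)$ put $\Gamma^\mu=(1,\ga^i)$, $\bar\Gamma^\mu=(-1,\ga^i)$ and $\Gamma^{\mu\nu}=\Gamma^{[\mu}\bar\Gamma^{\nu]}$. A {\it solution} will mean a set of symmetric operators $Q_\al,A_\mu$, with a common invariant domain, such that
\begin{equation}\label{alg}
\{Q_\al,Q_\be\}=2\Gamma^\mu_{\al\be}A_\mu=2\de_{\al\be}A_0+2\ga^i_{\al\be}A_i .
\end{equation}
Up to normalization this is the $10+2$ dimensional algebra $\{Q,Q\}=\ga^{\mu\nu}n_\nu P_\mu$ of \cite{per}, with the identification $P_\mu=A_\mu$ made there. Indeed, the null vector $n$ splits the 32 supercharges into two sets of sixteen. One set anticommutes with itself, and so vanishes if its members are symmetric. This forces $n\cdot A=0$. The component of $A$ along $n$ is pure gauge and drops out, leaving (\ref{alg}).

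The supersymmetry transformations and field equations follow from (\ref{alg}), as in superspace \cite{witten,ms2}. With $F_{\mu\nu}=i[A_\mu,A_\nu]$ and $\la_\al=-i[Q_\al,A_0]$, they are
\begin{gather}
[Q_\al,A_\mu]=-i(\Gamma_\mu\la)_\al,\label{qa}\\
\{Q_\al,\la_\be\}=\tfrac12\Gamma^{\mu\nu}_{\al\be}F_{\mu\nu}
=\ga^i_{\al\be}F_{0i}+\tfrac12\ga^{ij}_{\al\be}F_{ij},\label{ql}\\
\Gamma^\mu[A_\mu,\la]=0,\qquad [A_\mu,[A^\mu,A^\nu]]=\la_\al\Gamma^\nu_{\al\be}\la_\be.\label{eom}
\end{gather}
I recall the derivation, since part of it is needed again. Let $b_{\mu\al}$ be the difference of the two sides of (\ref{qa}), so that $b_0=0$. The Jacobi and Fierz identities give $\ga^i_{\al\be}b_{i\de}+\hbox{cyclic}=0$. Contraction with $\de_{\al\be}$ gives $\ga^ib_i=0$, and contraction with $\ga^j_{\al\be}$ then gives $20b_j=0$. Next, the Jacobi identity for $Q,Q,A_j$ shows that $M_{\al\be}=\{Q_\al,\la_\be\}$ obeys
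\begin{equation}\label{M}
M\ga^j+\ga^jM^T=2F_{0j}+2\ga^kF_{kj}.
\end{equation}
This is solved by (\ref{ql}). The solution is unique, because a solution of the homogeneous equation commutes with every $\ga^j\ga^k$, hence is scalar, hence is zero. The Jacobi identity for $Q_\al,Q_\be,\la_\be$ now reads $9\Gamma^\mu[A_\mu,\la]=2\Gamma^\mu[A_\mu,\la]$. Anticommuting the resulting Dirac equation with $Q$, tracing with $\bar\Gamma^\nu$ and using $\Gamma_\mu\bar\Gamma^\nu\Gamma^\mu=-8\Gamma^\nu$ completes (\ref{eom}).

Next I specify the block diagonal matrices. Let $\g$ be a compact simple Lie algebra and $\rho$ a nontrivial irreducible unitary representation on $V$. An orthonormal basis is represented by Hermitian matrices with $[T^a,T^b]=if^{abc}T^c$. Let $K$ be a compact group with Lie algebra $\g$, to which $\rho$ extends, and which induces every automorphism of $\g$ that preserves the equivalence class of $\rho$. The main example is $\g=su(N)$, $N\ge2$, with $V$ the adjoint representation and $K={\rm Aut}\,\g$. Another is $V=\C^N$ with $K=SU(N)$.

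Let $X\subset\g^9$ be the open set of tuples $x=(x_1,\dots,x_9)$ that generate $\g$. Pairs that fail to generate form a proper algebraic subset of $\g^2$, and likewise of $\g_\C^2$ \cite{kur}. Applying this to four disjoint pairs shows that the complement of $X$ has codimension at least four. Thus $X$ is connected and simply connected. If $Z$ is the kernel of $K\to{\rm Aut}\,\g$, then $K/Z$ acts freely on $X$.

Choose a nonempty $K$-invariant submanifold $Y\subset X$, of any dimension. Choose also a $K$-equivariant Hermitian vector bundle $W$ on $Y$, of finite nonzero rank, such that $Z$ acts trivially on $V\otimes W$. Let $\cD$ be the space of smooth, compactly supported, $K$-invariant sections of $V\otimes W$, with the $L^2$ product. A {\it block solution} is a solution with domain $\cD$ in which
\begin{equation}\label{block}
A_i=\rho(x_i)\otimes1=x_i^aT^a\otimes 1 .
\end{equation}
In words, the blocks are labelled by $Y/K$, and $W_x$ is the multiplicity space of the block $\rho(x)$. The bundle $W$ is not extra structure: $W_x$ is the space of intertwiners from $\rho(x)$ to the fibre on which the $A_i$ act. If $Y/K$ is a point one has finite matrices, and if it is a curve one has a world-line.

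Now recall the BFSS model with coupling $\ka>0$. Let $p_i^a=-i\partial/\partial x_i^a$ and $B^c_{ij}=-f^{abc}x_i^ax_j^b$. Let $\cF=\Lambda(\g_\C\otimes\C^8)$ be the irreducible module of $\{\theta^a_\al,\theta^b_\be\}=\ka\de^{ab}\de_{\al\be}$, with its natural action of $K$ and its fermion parity $\tau$. On $\cF$-valued functions define
\begin{align}
q^\ka_\al&=(\ga^i\theta^a)_\al\,p_i^a+\frac1{2\ka}(\ga^{ij}\theta^a)_\al B^a_{ij},\label{q}\\
H^\ka&=\frac\ka2p_i^ap_i^a+\frac1{4\ka}B^a_{ij}B^a_{ij}-\frac i{2\ka}f^{abc}x_i^a\,\theta^b\ga^i\theta^c,\label{H}\\
G^a&=f^{abc}x_i^bp_i^c-\frac i{2\ka}f^{abc}\theta^b_\al\theta^c_\al.\label{G}
\end{align}
The $G^a$ generate $K$. It is a standard result \cite{ch,mm} that $q=q^\ka$ and $H=H^\ka$ satisfy, on all states, singlet or not,
\begin{equation}\label{up}
\{q_\al,q_\be\}=2\de_{\al\be}H-2\ga^i_{\al\be}\,x_i^aG^a .
\end{equation}
To include the centre of mass, let $W'$ be a finite-dimensional unitary representation of $K$ on which the identity component acts trivially. Let it carry invariant Hermitian matrices with $\{\chi'_\al,\chi'_\be\}=2E\de_{\al\be}$, $E\ge0$. For $E>0$ these make up copies of the 256-state multiplet of the $U(1)$ part of BFSS at fixed transverse momentum. For $E=0$ they vanish, and one may take $W'=\C$.

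\head{Theorem 1.} {\it Suppose that $Z$ acts trivially on $V\otimes W'$, as it does when $K={\rm Aut}\,\g$. Then}
\begin{equation}\label{sol}
Y=X,\qquad W=X\times(\cF\otimes W'),\qquad Q_\al=q^\ka_\al+\tau\otimes\chi'_\al,\qquad A_0=H^\ka+E
\end{equation}
{\it is a block solution. In particular it satisfies (\ref{eom}), with $\la_\al=T^a\theta^a_\al$.}
\medskip

To see this, note that the operators are $K$-invariant and so preserve $\cD$. On $\cD$ one has $G^a=-T^a$, which turns (\ref{up}) into (\ref{alg}). Since $\tau$ anticommutes with $q^\ka$, the $\chi'$ only add $E$ to $A_0$. $\square$

The non-singlet sectors used here were studied by Maldacena and Milekhin \cite{mm}. A similar use of invariant vectors to represent a Lie algebra appears in \cite{cee}. It is instructive to check the Gauss law, $\nu=0$ in (\ref{eom}), directly, because operator ordering might have spoiled it. Write $G_B,G_F$ for the two terms of (\ref{G}), and $c_V=T^aT^a$. Then
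\[
-[A_i,[A_i,A_0]]=\ka(T^aG_B^a+9c_V),\qquad \la_\al\la_\al=\ka(-T^aG_F^a+8c_V).
\]
On $\cD$ the difference is $\ka c_V(9-8-1)=0$. The same count occurs at $N=\infty$ in Eq.~(2.26) of \cite{hs}, where a projector is left over.

For the converse, call $x$ {\it generic} if it lies in both of the open, dense, $K$-invariant subsets of $X$ described in Lemmas 1 and 2 below.

\head{Theorem 2.} {\it Suppose that a block solution is given, and that generic points are dense in $Y$. Then $Y$ is open in $X$. If $Y$ is also closed in $X$, then $Y=X$, and an equivariant unitary isomorphism of $W$ identifies the solution with a finite direct sum of solutions (\ref{sol}), each with its own $\ka>0$ and $E\ge0$.}
\medskip

The proof rests on three facts of linear algebra. Put $z_k^\pm=x_{2k-1}\pm ix_{2k}$ for $k=1,\dots,4$.

\head{Lemma 1.} {\it Let $x$ lie in the open dense set where every pair $(z_j^\pm,z_k^\pm)$, with $j\ne k$ and independent signs, generates $\g_\C$. Let $x'\in\g^9$ and $u,l\in\C^{16}\otimes{\rm End}\,V$ satisfy}
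\[
\rho(x_i)\,u-u\,\rho(x'_i)=\ga^il,\qquad i=1,\dots,9 .
\]
{\it Then $l=0$. If $x'\notin Kx$, then $u=0$. If $x'=x$, then each $u_\al$ is scalar.}
\medskip

Suppose $u\ne0$. Choose a basis of spinors $s_\ep$, $\ep\in\{\pm\}^4$, with $(\ga^{2k-1}+i\ep_k\ga^{2k})s_\ep=0$, and put $u_\ep=s_\ep^Tu$. The spinor representation is irreducible, so none of the analytic functions $R\mapsto s_\ep^TRu$ on Spin$(9)$ vanishes identically. After a small rotation, which preserves the hypotheses, all sixteen $u_\ep$ are therefore nonzero.

Contracting the equation with $s_\ep$ gives $\rho(z_k^{\ep_k})u_\ep=u_\ep\rho(z_k'^{\,\ep_k})$. The range of $u_\ep$ is thus $\g_\C$-invariant, so $u_\ep$ is invertible. If $\ep$ and $\ep'$ differ in one place, then $u_\ep u_{\ep'}^{-1}$ commutes with three of the $\rho(z_k^{\ep_k})$ and is scalar. Hence all the $u_\ep$ are multiples of one matrix, which intertwines both $z_1^+$ and $z_1^-$. The equation for $i=1$ gives $l=0$. This matrix then intertwines all the $x_i$, so conjugation by it induces an automorphism of $\g$ that preserves the class of $\rho$ and takes $x$ to $x'$. Thus $x'\in Kx$. The last claim is Schur's lemma. $\square$

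Let $N_x=\{p\in\g^9:\sum_i[x_i,p_i]=0\}$ be the orthogonal complement of the tangent space to the orbit of $x$. Write $\hat p^a=\ga^ip_i^a$.

\head{Lemma 2.} {\it For $x$ in an open dense invariant subset of $X$ the following hold.

(a) A polynomial map $N_x\to\C^{16}$ is affine if its differential at each point has the form $p\mapsto\hat p^al^a$ for some spinors $l^a$.

(b) Let $C^{ab}=(C^{ba})^T$ be $16\times16$ matrices. If $\hat p^aC^{ab}\hat p^b$ is scalar for all $p\in N_x$, then every $C^{ab}$ is scalar.}
\medskip

In (a), the Hessian at any point is a symmetric form $b(\xi,p)=\hat p^al^a(\xi)$ with $l$ linear on $N_x$. It suffices to show that symmetry forces $l=0$. This statement and (b) each assert the injectivity of a linear map that depends analytically on $x\in X$. It is therefore enough to check them at one point. Take $x=(x_1,x_2,0,\dots,0)\in X$. There $N_x$ contains the coordinate vectors $e_i^a$ with $i\ge3$. In the rest of this proof $i,j\ge3$, and they are not summed.

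For (a), put $l_j^{ab}=l^a(e_j^b)$. Symmetry gives $\ga^il_j^{ab}=\ga^jl_i^{ba}$. Taking $i=j$ gives $l_j^{ab}=l_j^{ba}$. For $i\ne j$ the spinors $w_j=\ga^jl_j^{ab}$ then obey $w_i=-w_j$, and three distinct indices force $w_j=0$. So $\ga^jl^b(\xi)=b(\xi,e_j^b)=b(e_j^b,\xi)=0$.

For (b), polarization shows that $\ga^iC\ga^j+\ga^jC^T\ga^i$ is scalar, where $C=C^{ab}$. Taking $i=j$ shows that the symmetric part of $C$ is scalar. Expand the antisymmetric part in the products $\ga^I$ of two or three Dirac matrices. For $i\ne j$, the map $\omega\mapsto\ga^i\omega\ga^j-\ga^j\omega\ga^i$ sends $\ga^I$ to zero or to $\pm2\ga^i\ga^j\ga^I$, so distinct terms cannot cancel. Given $I$, choose $i,j\ge3$ outside $I$. The image of $\ga^I$ is then a nonzero traceless product of four or five Dirac matrices, so its coefficient vanishes. $\square$

\head{Lemma 3.} {\it If $\de_{\be\de}w_\al=\ga^i_{\al\be}u_{i\de}+\ga^i_{\al\de}v_{i\be}$ for all $\al,\be,\de$, with entries in any vector space, then $u=v=w=0$.}
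\medskip

Applying linear functionals, one may take the entries real. Contraction with spinors $s_\be,t_\de$ gives $(s\cdot t)w=u_i(t)\ga^is+v_i(s)\ga^it$. If $w\ne0$, setting $t=s$ shows that every $s$ lies in the span of the nine vectors $\ga^iw$. This is impossible in sixteen dimensions, so $w=0$. Now choose $t\ne0$ in the common kernel of the nine forms $u_i$. Then $v_i(s)\ga^it=0$, which gives $v=0$, and then $u=0$. $\square$

\medskip
The proof of Theorem 2 has six steps.

\head{(i)} {\it The supercharges are differential operators.} Regard $\cD$ as the space of test sections of a bundle on $Y/K$. Use local coordinates $y$ and a local section $x(y)$. Symmetric operators are closable, so by the closed graph theorem $Q$ and $\la$ are continuous from $\cD$ to $L^2$. They therefore have distribution kernels. By (\ref{qa}), the kernels of $Q$ and $i\la$ satisfy the equation of Lemma 1, entry by entry in $W$, with $x=x(y)$ and $x'=x(y')$.

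For generic $y$ and $y'\ne y$, that linear system is injective and so has a smooth left inverse. The kernels vanish there. Hence $Q\Psi$ vanishes at the generic points outside the support of $\Psi$, and by continuity at all points outside it. By Peetre's theorem \cite{peetre}, a linear operator on smooth sections that does not enlarge supports is locally a differential operator of finite order.

\head{(ii)} {\it They have order at most one.} Suppose that $Q$ has order at most $r\ge1$ in some chart. Write its full symbol as $\sigma+\sigma'+\cdots$, with terms of degree $r,r-1,\dots$ in the covector $\xi$. Let $\Lambda_k$ be the term of degree $k$ in the symbol of $\la$. The two highest degrees of (\ref{qa}) are
\[
[\sigma,A_i]=-i\ga^i\Lambda_r,\qquad
[\sigma',A_i]-i\,\partial_\xi\sigma\cdot\partial_yA_i=-i\ga^i\Lambda_{r-1}.
\]
By Lemma 1 and continuity, $\Lambda_r=0$ and $\sigma$ acts on $W$ alone.

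Pull the symbols back to $N_x$ by the surjection $p\mapsto\xi=p\cdot\partial_yx$. Multiply the second equation by $\rho(p_i)$, with $p\in N_x$, sum on $i$ and trace over $V$. The commutator drops out because $\sum_i[x_i,p_i]=0$. Normalizing the trace by $\tr_VT^aT^b=\de^{ab}$, one finds that the derivative of $\sigma$ in the direction $p$ is $\hat p^a\,\tr_V(T^a\Lambda_{r-1})$. By Lemma 2(a) and continuity, $\sigma=0$ if $r\ge2$.

So one may take $r=1$. Then $\la$ has order zero, and
\begin{equation}\label{symb}
\sigma_\al(p)=(\ga^i\theta^a)_\al\,p_i^a,\qquad \theta_\al^a(x):=\tr_V(T^a\la_\al).
\end{equation}
The $\theta^a_\al$ are Hermitian endomorphisms of $W$ that transform in the adjoint representation. Their algebra is not yet known.

\head{(iii)} {\it They act on the multiplicity space alone.} The symbol (\ref{symb}) vanishes for $p$ normal to $Y$, so the derivative $(\ga^i\theta^a)_\al\partial/\partial x_i^a$ is tangent to $Y$. With any invariant connection $\nabla^0$ on $W$, the operator $-i(\ga^i\theta^a)_\al\nabla^{0a}_i$ acts on $\cD$ and has the same principal symbol as $Q_\al$. Subtracting it from $Q_\al$ leaves an endomorphism $S_\al$ of $V\otimes W$. Equation (\ref{qa}) becomes $[S,A_i]=-i\ga^i(\la-T^a\theta^a)$. By Lemma 1, $\la=T^a\theta^a$ and $S$ acts on $W$ alone. Thus $Q_\al=1\otimes q_\al$, where $q_\al$ is an invariant operator of order at most one on {\it all} sections of $W$, and
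\[
[q_\al,x_i^a]=-i(\ga^i\theta^a)_\al .
\]

Let $G^a$ now denote the generators of $K$ on sections of $W$. I will use the following observation.

$(*)$ If $R$ is an operator of order at most one on $W$, and $1\otimes R$ annihilates $\cD$, then $R=0$.

Indeed, the values of elements of $\cD$ span each fibre. Commuting $R$ with invariant functions therefore shows that it differentiates only along orbits. So $R=u^aG^a+v$ with endomorphisms $u^a,v$. On $\cD$ this is $-T^a\otimes u^a+1\otimes v$, and the matrices $T^a,1$ are linearly independent. This proves $(*)$. In particular $q_\al$ is unique, and $q_\al^\dagger=q_\al$.

\head{(iv)} {\it They satisfy (\ref{up}).} The second-order symbol of (\ref{alg}) says that $\{\sigma_\al(p),\sigma_\be(p)\}$ is proportional to $\de_{\al\be}$ for $p\in N_x$. Lemma 2(b) and continuity give
\begin{equation}\label{h}
\{\theta^a_\al,\theta^b_\be\}=\de_{\al\be}h^{ab},\qquad h^{ab}(x)=h^{ba}(x)\in{\rm End}\,W_x .
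\end{equation}
It follows that $\{\sigma_\al(p),\sigma_\be(p)\}=\de_{\al\be}h^{ab}p_i^ap_i^b$ for every $p\in\g^9$. Define $H=\frac1{16}\sum_\al q_\al^2$, so that $A_0=1\otimes H$. The difference of the two sides of (\ref{up}) has order at most one, and it annihilates $\cD$. By $(*)$ it vanishes.

\head{(v)} {\it The coupling is a positive constant, and $Y$ is open.} Put $\pi_i^a=i[H,x_i^a]$, and note that
\begin{equation}\label{xG}
[x_i^aG^a,x_j^c]=iB^c_{ij}.
\end{equation}
Commuting (\ref{up}) with $x_j^a$ gives (\ref{M}) for $M_{\al\be}=\{q_\al,\theta^a_\be\}$, with $\pi_j^a,B^a_{kj}$ in place of $F_{0j},F_{kj}$. Hence
\begin{equation}\label{qt}
\{q_\al,\theta^a_\be\}=\ga^i_{\al\be}\pi_i^a+\tfrac12\ga^{ij}_{\al\be}B_{ij}^a .
\end{equation}
Commuting $q_\al$ with (\ref{h}) now gives
\[
\de_{\be\de}[q_\al,h^{ab}]=\ga^i_{\al\be}[\pi_i^a,\theta^b_\de]+\ga^i_{\al\de}[\pi_i^b,\theta^a_\be].
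\]
By Lemma 3,
\begin{equation}\label{par}
[q_\al,h^{ab}]=0,\qquad[\pi_i^a,\theta_\al^b]=0 .
\end{equation}
By (\ref{up}), $h$ then commutes with $H$ and with each $x_i^cG^c$. Since $h$ is equivariant, the latter says that the tensor $h^{ab}(x)$ is invariant under each ${\rm ad}\,x_i$. The $x_i$ generate the simple algebra $\g$, so $h^{ab}=\ka\de^{ab}$. Here $\ka(x)=2(\theta_1^1)^2$ is a nonnegative endomorphism of $W_x$.

It cannot vanish on a nonzero invariant subbundle preserved by $q$. On such a subbundle $\theta=0$, so $q$ would have order zero. By (\ref{up}) so would $x_i^aG^a$. This contradicts (\ref{xG}), because the $x_i$ do not all commute.

If $Y$ had positive codimension, a normal vector $p\ne0$ at each point would give $\ka|p|^2=2\sigma_1(p)^2=0$. This has just been excluded, so $Y$ is open. From now on assume that $Y$ is also closed. Then $Y=X$, since $X$ is connected.

The principal symbol of $H$ is $\frac12\ka|p|^2$, so locally $\pi=-i\ka\partial+b$ with $b$ of order zero. From $[\pi,\ka]=0$ one gets $i\ka\,\partial\ka=[b,\ka]$. Multiplying by $\ka^{n-2}$ and tracing shows that $\tr\,\ka^n$ is constant for every $n\ge2$. The eigenvalues of $\ka$ and their multiplicities are therefore constant. Its eigenbundles are invariant and are preserved by $q$. The solution splits accordingly, and on each summand $\ka$ is a positive number.

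\head{(vi)} {\it The remaining freedom is the centre of mass.} On such a summand, $\pi_i^a=-i\ka\nabla_i^a$ defines an invariant unitary connection on $W$. By (\ref{par}) the $\theta$ are parallel. Let $q^\nabla$ and $G_\nabla$ be given by (\ref{q}) and (\ref{G}) with $p=\pi/\ka$, and set
\[
\chi_\al=q_\al-q_\al^\nabla,\qquad m^a=G^a-G^a_\nabla,\qquad R^{ab}_{ij}=[\pi_i^a,\pi_j^b].
\]
All three have order zero. By (\ref{qt}) and (\ref{par}), $\chi$ and $[\pi,\chi]$ anticommute with every $\theta$. By equivariance and (\ref{par}), $m$ and $R$ commute with every $\theta$.

The calculation of (\ref{up}) from (\ref{q}) uses $[p,p]=0$ only in the anticommutator of the two terms linear in $p$. Restoring that commutator, and comparing with (\ref{up}) for $q$, one finds that
\begin{equation}\label{rest}
\frac1{2\ka^2}\big[(\ga^i\theta^a)_\al,(\ga^j\theta^b)_\be\big]R^{ab}_{ij}
+\frac1\ka\Big((\ga^i\theta^a)_\al[\pi_i^a,\chi_\be]+(\al\leftrightarrow\be)\Big)
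+\Big(\{\chi_\al,\chi_\be\}+2\ga^i_{\al\be}x_i^am^a\Big)
\end{equation}
is proportional to $\de_{\al\be}$.

The $\theta$ generate the full matrix algebra ${\rm End}\,\cF$, so $W_x=\cF\otimes W'_x$. Endomorphisms that commute with all $\theta$ lie in $1\otimes{\rm End}\,W'_x$. Those that anticommute lie in $\tau\otimes{\rm End}\,W'_x$, and $\tau$ is proportional to the product of all the $\theta$. The three terms of (\ref{rest}) thus have Clifford degrees $2$, $16\dim\g-1$ and $0$. Each is separately proportional to $\de_{\al\be}$. Taking coefficients in the first two, the same is true of
\[
R^{ab}_{ij}\big(\ga^i_{\de\al}\ga^j_{\ep\be}+\ga^i_{\de\be}\ga^j_{\ep\al}\big)
\qquad\hbox{and}\qquad
\ga^i_{\de\al}[\pi_i^a,\chi_\be]+\ga^i_{\de\be}[\pi_i^a,\chi_\al]
\]
for all $a,b,\de,\ep$. Lemma 3, applied with $a,b,\ep$ fixed, gives $R=0$ and $[\pi,\chi]=0$.

The connection is flat and $X$ is simply connected, so parallel transport identifies $W$ with $X\times(\cF\otimes W')$. In this trivialization $\pi=\ka p$, and $\theta$ and $\chi=\tau\otimes\chi'$ are constant. Since $K$ preserves $\nabla$, it acts on the fibre by constant matrices. These are the product of its natural action on $\cF$ and an action on $W'$ with generators $m^a$.

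The last term of (\ref{rest}) now says that $x_i^am^a$ is independent of $x$. Hence $m^a=0$, and the identity component of $K$ acts trivially on $W'$. What remains is $\{\chi'_\al,\chi'_\be\}=2E\de_{\al\be}$. The $\chi'$ are invariant because $q$ and $q^\nabla$ are. The matrix $E$ is the square of each $\chi'_\al$, so it is nonnegative, invariant, and commutes with all of them. Diagonalizing it gives (\ref{sol}), and Theorem 2 is proved. $\square$

\medskip
Two consequences deserve mention. The first is that a solution on a point determines the {\it singlet} sector, which is the one that enters the BFSS conjecture. The spatial matrices determine the multiplicity bundle $W$, and by $(*)$ the $Q_\al$ determine $q_\al$ and $H$ on all its sections. The sections annihilated by the $G^a$ are the physical BFSS states, tensored with $W'$. The complement of $X$ has codimension greater than two and so has zero capacity. The closure of the form $\frac1{16}\sum_\al\|q_\al\Psi\|^2$ is therefore the same as on all of $\g^9$, and it defines the usual self-adjoint Hamiltonian. The spectrum, bound states and scattering of BFSS at finite $N$ are thus fixed by (\ref{alg}) and (\ref{block}). Even the value of $\ka$ is only a choice of scale, since the symmetry $A\to sA$, $Q\to s^{1/2}Q$ of (\ref{alg}) multiplies it by $s^3$.

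The second is that the blocks cannot be the traceless $N\times N$ matrices themselves. For $K=SU(N)$, $V=\C^N$ and $Y=X$, Theorem 2 would make the centre act trivially on $W$, and so nontrivially on $V\otimes W$. No such block solution exists. Solutions do exist when the matrices act by commutation. This fits the interpretation in \cite{per} of translations as gauge transformations.

To summarize, the covariant algebra (\ref{alg}) contains the quantum BFSS model, and it has no other block solutions with a closed generic family of blocks. The time matrix, which was fixed by hand in \cite{per}, is forced to be the BFSS Hamiltonian. The world-line is replaced by the whole configuration space, and the constant in the canonical commutators appears as a constant of integration that cannot vanish.

The block form (\ref{block}), with its smooth domain and finite multiplicity, is a hypothesis, and solutions outside this class are not classified here. The hypothesis selects a Lorentz frame. The group Spin$(9,1)$ maps solutions of (\ref{alg}) to solutions, but it is not claimed to act unitarily within one of them. The argument says nothing about the IKKT matrix integral, and it leaves open the question of $10+1$ dimensional Lorentz invariance at large $N$.

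\end{document}
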